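\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Disc}{Dis}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\title{Low discrepancy of online thinning by counting level crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Independent uniform points of $[0,1)^d$ arrive one at a time. Each may be rejected with probability at most $\beta$, and the point following a rejected one must be kept. Dwivedi, Feldheim, Gurel-Gurevich and Ramdas proved that under their Haar strategy the first $n$ kept points almost surely have discrepancy $O(\log^{2d+1}n)$. We give a short proof of their theorem, for the same strategy, including its tail estimate and complexity bound. The exponential moment estimates of the original proof are replaced by a first moment count: a walk which starts below a level cannot step down from that level more often than it steps up to it. The proof also gives smaller constants and controls all times up to $n$ at once.
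\end{abstract}

\section{Introduction}

Let $Z=(Z_i)_{i\ge1}$ be a sequence in $[0,1)^d$ and let $Z^n$ denote its first $n$ terms. Their \emph{discrepancy} is
\[
\Disc(Z^n)=\sup_R\Big|\#\{i\le n: Z_i\in R\}-n|R|\Big|,
\]
where $R$ runs over the rectangles $[a_1,b_1)\times\dots\times[a_d,b_d)\subseteq[0,1)^d$ and $|R|$ is the volume of $R$. All logarithms below are to base $2$.

For independent uniform points the discrepancy is typically of order $\sqrt n$, whereas the best known deterministic sequences achieve $O(\log^d n)$. Dwivedi, Feldheim, Gurel-Gurevich and Ramdas \cite{DFGR} showed that most of this gap can be closed by rejecting a few of the random points as they arrive. In their model of \emph{$(1+\beta)$-thinning}, where $0<\beta\le1$, a point may be rejected with probability at most $\beta$, and two successive points are never both rejected. They introduced an explicit rule, the \emph{Haar strategy}, which we recall in Section~\ref{sec:strategy}. Our purpose is to give a simpler proof of their main result.

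\begin{thm}\label{thm:as}
The output $Z$ of the Haar $(1+\beta)$-thinning strategy satisfies, with probability one,
\[
\limsup_{n\to\infty}\frac{\Disc(Z^n)}{\log^{2d+1}n}\le\frac{7(d+3)}{\beta}.
\]
\end{thm}

As in \cite{DFGR}, this is deduced from a tail estimate.

\begin{thm}\label{thm:tail}
For every $n\ge2$ and $\Delta>0$, the output $Z$ of the Haar $(1+\beta)$-thinning strategy satisfies
\[
\Prob\Big(\max_{k\le n}\Disc(Z^k)\ge\beta^{-1}\log^{2d}(n)\,\big(\Delta+7(d+1)\log n\big)\Big)\le 2^{-\Delta/7}.
\]
The first $n$ points can be produced with $O(n\log^d n)$ operations and $O(n\log^d n)$ memory.
\end{thm}

These statements contain Theorems~1 and~2 of \cite{DFGR}. The former has $100(d^2+1)$ in place of $7(d+3)$. The latter concerns only $k=n$, and has $1000+100d^2\log n$ in place of $7(d+1)\log n$ and $\beta^{-2}e^{-\Delta/50}$ in place of $2^{-\Delta/7}$. (The value $n=1$, at which the threshold is zero, has to be excluded in both versions.)

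The proof rests on the following observation. The strategy pushes the sum $\sum_{i\le k}H(Z_i)$ towards zero for each Haar function $H$ of low enough order. Such a sum is a walk whose speed depends on the whole history, so its law at a given time is awkward to estimate. However, the final union bound costs a power of $n$ in any case, so we can afford to sum over all times. The speed then drops out, and the expected number of steps up from a level decays geometrically with the level (Lemma~\ref{lem:cross}).

\section{Related Work}

We first compare our argument with the original one, and then discuss later results and the origin of the counting argument.

\subsection{The original proof}

Thinning is a weak form of the power of two choices of Azar, Broder, Karlin and Upfal \cite{ABKU}, and the parameter $\beta$ is modelled on the $(1+\beta)$-choice process of Peres, Talwar and Wieder \cite{PTW}. The proof in \cite{DFGR} is by exponential moments. It develops a notion of balancing pairs and bounds their exponential moments uniformly in time, using a Taylor expansion, a separate estimate at the origin and an affine recursion. The recursion is started from a binomial moment generating function. Lattice rectangles are then cut into dyadic rectangles, these are expanded in the Haar basis, and the moment bounds are carried through both steps by Jensen's inequality. A union bound over lattice rectangles ends the proof.

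We take from \cite{DFGR} the strategy and its implementation, the plan of controlling rectangles through Haar functions, the computation of the drift by orthogonality, the separate treatment of the time before a Haar function enters the strategy, and the rounding of rectangles to a lattice. The estimates which connect these ingredients are different. No exponential moment, potential function or martingale inequality is used: Lemma~\ref{lem:cross} and union bounds take their place. The two decompositions of a rectangle are replaced by the single identity \eqref{eq:halve}. What we give up is a factor of $n$ in the tail bound for one Haar function, which does not matter for the theorems.

\subsection{Later work on online discrepancy}

Bansal, Jiang, Singla and Sinha \cite{BJSS} use the Haar basis to assign signs to random points online. They bound the discrepancy of rectangles deterministically by the largest Haar sum, and Proposition~\ref{prop:rect} is a statement of this kind.

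Smirnov and Vershynin \cite{SV1} give a short stationarity argument for thinning two samples against each other; see \cite{SV2,Lei} for sharper bounds. In that model the sample size is known, consecutive points may be discarded, and only the expected number of discards is limited. Their argument therefore does not give Theorems~\ref{thm:as} and~\ref{thm:tail}.

The closest recent work is by Ezeunala, Jha and Jiang \cite{EJJ}. They show that the sums of distinct low order Haar functions are uncorrelated under Haar thinning, and report an improvement of the exponent to $3d/2+1$ as a consequence. They also obtain discrepancy $O(\log^{d+1}n)$ with high probability, for a given $n$, by a different strategy with linear feedback. This requires a further martingale analysis to show that the rejection probabilities stay in the permitted range. We make no improvement in the exponent here.

\subsection{Crossing arguments}

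Balancing the flow of probability across a cut is the classical way to find the stationary law of a birth and death chain; see Kelly \cite[Chapter~1]{Kelly}. Bertsimas, Gamarnik and Tsitsiklis \cite{BGT} derive geometric tails for stationary chains with negative drift from a related level by level recursion. Lemma~\ref{lem:cross} is a finite time form of this idea which needs neither stationarity nor the Markov property. Bounds of the same type follow from gambler's ruin, or from Hajek's exponential drift estimates \cite{Hajek}. We claim no novelty for the lemma itself. Our point is that so crude a count suffices for the full theorem.

\section{Preliminaries}

This section recalls the model and proves the crossing lemma.

\subsection{Thinning strategies and conditional densities}\label{subs:thin}

A \emph{$(1+\beta)$-thinning strategy} chooses at step $k$ a function $f_k:[0,1)^d\to[1-\beta,1]$, where $f_k(x)$ is a measurable function of $x$ and $Z_1,\dots,Z_{k-1}$. The next unused sample $X$ is kept as $Z_k$ with probability $f_k(X)$. If it is rejected, then $Z_k$ is the sample after it.

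Let $\lambda_k$ be a probability density, determined by $Z_1,\dots,Z_{k-1}$, with $|\lambda_k-1|\le\beta/2$. Following \cite{DFGR}, take $f_k=\lambda_k-\beta/2$, which has values in $[1-\beta,1]$. Given the past, a rejection has probability $1-\int f_k=\beta/2$ and is followed by a uniform point. Hence $Z_k$ has conditional density $f_k+\beta/2=\lambda_k$. We may therefore define a strategy by specifying the densities $\lambda_k$.

\subsection{Counting level crossings}

\begin{lemma}\label{lem:cross}
Let $Y_0=0,Y_1,\dots,Y_m$ be adapted to a filtration $(\cF_k)$, with increments in $\{-1,0,1\}$. Suppose that for some $\eps>0$ and all $1\le k\le m$,
\[
\Prob(Y_k=Y_{k-1}-1\mid\cF_{k-1})\ge(1+\eps)\,\Prob(Y_k=Y_{k-1}+1\mid\cF_{k-1})
\quad\text{on }\{Y_{k-1}>0\}.
\]
Then $\Prob(\max_k Y_k>t)\le m(1+\eps)^{-t}$ for every integer $t\ge0$.
\end{lemma}

\begin{proof}
Let $u_t$ be the expected number of steps $t\to t+1$, and $v_t$ the expected number of steps $t\to t-1$. For $t\ge1$ we have
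\[
(1+\eps)\,u_t\le v_t\le u_{t-1}.
\]
For the first inequality, multiply the hypothesis by $\ind\{Y_{k-1}=t\}$, take expectations and sum over $k$. The second holds because, on every path, the steps $t-1\to t$ and $t\to t-1$ alternate, beginning with the former. As $u_0\le m$, we get $u_t\le m(1+\eps)^{-t}$. A path which exceeds $t$ makes a step $t\to t+1$, so $\Prob(\max_kY_k>t)\le u_t$.
\end{proof}

\section{Haar Functions}

A \emph{$j$-cell} is an interval $[a2^{-j},(a+1)2^{-j})\subseteq[0,1)$ with $a$ an integer. On $[0,1)$, the Haar function of order $0$ is the constant $1$. For $j\ge1$ there is one Haar function of order $j$ for each $(j-1)$-cell. It equals $1$ on the left half of the cell, $-1$ on the right half and $0$ elsewhere. There are thus $2^h$ functions of order at most $h$.

A \emph{Haar function} on $[0,1)^d$ is a product $H(x)=H_1(x_1)\cdots H_d(x_d)$ of such functions. Its \emph{shape} is the vector of the orders of its factors, and its \emph{order} $\ord H$ is their sum. We write $\supp H=\{H\ne0\}$. The following facts are clear for $d=1$ and pass to products.
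\begin{itemize}
\item Distinct Haar functions are orthogonal. In particular, a non-constant one takes each of the values $\pm1$ on half of its support.
\item The supports of the Haar functions of one shape partition $[0,1)^d$.
\item If $H$ has order $\ell$, then $2^{-\ell}\le|\supp H|\le2^{d-\ell}$.
\end{itemize}

\subsection{Bounding the discrepancy by Haar sums}

Write $S_k(H)=\sum_{i\le k}H(Z_i)$. Let $\cG_h$ be the set of non-constant Haar functions with shape in $\{0,\dots,h\}^d$, so that $\#\cG_h<2^{dh}$.

\begin{propos}\label{prop:rect}
For every sequence $Z$, every $h\ge1$ and every $k\le2^{h+1}$,
\[
\Disc(Z^k)\le h^d\max_{H\in\cG_h}|S_k(H)|+4d.
\]
\end{propos}

\begin{proof}
For an interval $I$, let $I_j^-$ be the union of the $j$-cells contained in $I$, and $I_j^+$ the union of those which meet $I$. These are intervals, possibly empty, which differ by at most two $j$-cells.

We claim that if an interval $I$ is a union of $j$-cells, $j\ge1$, then $\ind_I$ is a linear combination of Haar functions of order at most $j$ whose coefficients have absolute sum at most $j$. For $j=1$, the function $\ind_I$ is $0$, $1$ or $\frac12(1\pm H)$ with $H$ of order $1$. For $j\ge2$, each $(j-1)$-cell of $I_{j-1}^+\setminus I_{j-1}^-$ has exactly one of its halves in $I$. Therefore
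\begin{equation}\label{eq:halve}
\ind_I=\tfrac12\ind_{I_{j-1}^-}+\tfrac12\ind_{I_{j-1}^+}
+\big(\text{at most two terms }\pm\tfrac12H\text{ with }\ord H=j\big),
\end{equation}
and the claim follows by induction.

Let $Q$ be a rectangle whose sides are unions of $h$-cells. Multiplying the expansions of its sides gives
\[
\ind_Q=c+\sum_{H\in\cG_h}c_HH,\qquad\sum_{H\in\cG_h}|c_H|\le h^d,
\]
and integration shows that $c=|Q|$. Summing over $Z_1,\dots,Z_k$, we see that the number of these points in $Q$ differs from $k|Q|$ by at most $h^d\max_{H\in\cG_h}|S_k(H)|$.

For a general rectangle $R$, replace each side $I$ by $I_h^-$ or by $I_h^+$. This gives rectangles $Q^-\subseteq R\subseteq Q^+$ of the above kind with $k(|Q^+|-|Q^-|)\le k\cdot2d\,2^{-h}\le4d$. The number of points in $R$ lies between the numbers in $Q^-$ and $Q^+$, which proves the bound.
\end{proof}

\section{The Haar strategy}\label{sec:strategy}

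We now recall the strategy of \cite{DFGR}, bound its cost, and prove the theorems. Put $h(k)=\lfloor\log k\rfloor$, and let $W(h)=\binom{h+d}{d}-1$ be the number of shapes of order between $1$ and $h$. The \emph{Haar $(1+\beta)$-thinning strategy} is given by the conditional densities $\lambda_1=1$ and
\begin{equation}\label{eq:lambda}
\lambda_k(x)=1-\frac{\beta}{2W(h(k))}\sum_{1\le\ord H\le h(k)}\sgn\big(S_{k-1}(H)\big)\,H(x),\qquad k\ge2,
\end{equation}
where $\sgn0=0$. Every term of the sum has integral zero, and at each $x$ at most one term of each shape is non-zero. Thus $\int\lambda_k=1$ and $|\lambda_k-1|\le\beta/2$, as Section~\ref{subs:thin} requires. In particular $\lambda_k\le2$.

\subsection{Cost of the strategy}

As in \cite{DFGR}, storing a number or performing an arithmetic operation has unit cost, and implied constants may depend on $d$.

\begin{propos}\label{prop:cost}
The first $n$ steps can be carried out with $O(n\log^dn)$ operations and memory.
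\end{propos}

\begin{proof}
Store the kept points and a table of the sums appearing in \eqref{eq:lambda}. At step $k$ the table has at most $k$ entries for each of $O(\log^dn)$ shapes. The function of shape $(j_1,\dots,j_d)$ which is non-zero at $x$, and its value there, can be read off from the integers $\lfloor2^{j_i}x_i\rfloor$. So evaluating $\lambda_k$ at a sample and updating the table take $O(\log^dn)$ operations. When $k$ is a power of two, rebuild the table from the stored points in $O(k\log^dn)$ operations. These values of $k$ add up to less than $2n$.
\end{proof}

\subsection{Tail bounds for the Haar sums}

The next bound holds for Haar functions of every order, including those which have not entered \eqref{eq:lambda} by time $n$.

\begin{propos}\label{prop:haar}
Let $n\ge2$ and $\eps=\beta/(2W(h(n)))$. For every non-constant Haar function $H$ and every integer $t\ge11\cdot2^d$,
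\[
\Prob\Big(\max_{k\le n}|S_k(H)|\ge2t\Big)\le n(1+\eps)^{-t}.
\]
\end{propos}

\begin{proof}
Write $S_k=S_k(H)$, $\kappa=|\supp H|$ and $\tau=\min(2^{\ord H},n)$, so that $\tau\kappa\le2^d$.

Let $N$ be the number of $i\le\tau$ with $Z_i\in\supp H$. Since $\lambda_i\le2$, each point falls in $\supp H$ with probability at most $2\kappa$, given the earlier ones. A union bound over sets of $t$ indices gives
\begin{equation}\label{eq:early}
\Prob(N\ge t)\le\binom{\tau}{t}(2\kappa)^t\le\Big(\frac{2e\,2^d}{t}\Big)^t\le2^{-t}\le(1+\eps)^{-t}.
\end{equation}

Now let $\tau<k\le n$, so that $H$ appears in \eqref{eq:lambda}. Condition on $Z_1,\dots,Z_{k-1}$, and suppose that $S_{k-1}\ne0$. Then $|S_k|-|S_{k-1}|=\sgn(S_{k-1})H(Z_k)$. Let $p$ and $q$ be the conditional probabilities that this increment is $1$ and $-1$. It is $1$ on a set of volume $\kappa/2$, so $p\le\kappa$. By orthogonality,
\[
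q-p=-\sgn(S_{k-1})\int\lambda_kH=\frac{\beta\kappa}{2W(h(k))}\ge\eps\kappa\ge\eps p.
\]
Put $Y_j=|S_{\tau+j}|-|S_\tau|$ for $0\le j\le n-\tau$. Since $Y_j>0$ forces $S_{\tau+j}\ne0$, Lemma~\ref{lem:cross} applies and gives
\begin{equation}\label{eq:late}
\Prob\big(\max_jY_j>t\big)\le(n-1)(1+\eps)^{-t}.
\end{equation}
Finally, $\max_{k\le n}|S_k|\le N+\max_jY_j$, so it remains to add \eqref{eq:early} and \eqref{eq:late}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tail}}

The complexity statement is Proposition~\ref{prop:cost}. For $n=2,3$ the tail bound is trivial, because $\Disc(Z^k)\le k$ and the threshold exceeds $14$. Let $n\ge4$ and $h=h(n)\ge2$. Then
\[
W(h)<\prod_{i=1}^d\Big(1+\frac hi\Big)\le(1+h)h^{d-1}\le\tfrac32h^d,
\]
so the number $\eps$ of Proposition~\ref{prop:haar} is at least $\beta/(3h^d)$. Set
\[
L=\frac\Delta7+(d+1)\log n\ge4,\qquad t=\Big\lceil\frac{3h^dL}{\beta}\Big\rceil\ge12\cdot2^d.
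\]
As $1+\eps\ge2^\eps$ for $0\le\eps\le1$, we have $(1+\eps)^{-t}\le2^{-L}$. Apply Proposition~\ref{prop:haar} to each of the fewer than $n^d$ functions in $\cG_h$. Outside an event of probability at most $n^{d+1}2^{-L}=2^{-\Delta/7}$, we get $|S_k(H)|\le2t-1$ for all $k\le n$ and all $H\in\cG_h$. Proposition~\ref{prop:rect} then gives, for all $k\le n$,
\[
\Disc(Z^k)\le(2t-1)h^d+4d<\frac{6h^{2d}L}{\beta}+h^d+4d\le\frac{7h^{2d}L}{\beta},
\]
where the last step uses $4d\le2h^d$ and $L\ge4$. Since $h\le\log n$ and $7L=\Delta+7(d+1)\log n$, the theorem is proved. \qed

\subsection{Proof of Theorem~\ref{thm:as}}

Take $\Delta=14\log n$ in Theorem~\ref{thm:tail}. The probability that $\Disc(Z^n)\ge7(d+3)\beta^{-1}\log^{2d+1}n$ is then at most $n^{-2}$. By the Borel--Cantelli lemma, almost surely this happens for only finitely many $n$. \qed

\end{document}
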